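\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\nab}{nab}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
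\newcommand{\cS}{\mathcal S}
\newcommand{\tg}{\tilde g}

\begin{document}

\title[Abelianization in arbitrary rank]{Abelianization of logarithmic connections in arbitrary rank and of all irreducible local systems on a punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study logarithmic connections of rank $r$ on a Riemann surface of genus $g$ with $n$ punctures through their diagonal parts on a fixed spectral curve. For every smooth spectral curve and all exponents this gives a symplectic $N$-to-$1$ correspondence with flat line bundles, which extends the $2$-to-$1$ correspondence of L.~Heller and S.~Heller. We determine $N$ and the divisor on which the correspondence fails. On a punctured sphere we then remove the genericity hypothesis. Finitely many spectral curves, depending only on the rank and the punctures, suffice to obtain every irreducible local system from a flat line bundle at which the correspondence is a local isomorphism.
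\end{abstract}
\maketitle

\section{Introduction}

The moduli space of flat line bundles on a compact Riemann surface has linear coordinates which display both its symplectic form and its projection to the Jacobian. Abelianization aims to transfer such coordinates to moduli spaces of connections of higher rank. Spectral networks \cite{GMN} do this on the level of monodromy. A different, algebraic procedure keeps track of the underlying holomorphic bundle: one takes the diagonal part of a connection with respect to the eigenlines of a Higgs field.

Building on \cite{He}, L.~Heller and S.~Heller \cite{HH} carried this out in rank $2$ on the $4$-punctured sphere. Their main theorem is a $2$-to-$1$ correspondence between open dense sets of flat line bundles on a torus and of flat $\SL(2,\C)$ connections. Four parabolic structures are excluded. They are reached only as limits in which the line bundle connection diverges. Bridgeland \cite{Br} constructed the analogous generic correspondence for $\SL(2,\C)$ on closed surfaces and proved that it is symplectic. On the level of bundles, the degree of the direct image map on a closed surface is computed in \cite{BNR}, and its branch divisor in rank $2$ is described in \cite{Te}. The $5$-punctured sphere in rank $2$ is studied in \cite{DP}.

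We improve the theorem of \cite{HH} in two ways. First, we prove it for every rank, genus and number of punctures, for arbitrary complex exponents and for every smooth spectral curve. The correspondence is then $N$-to-$1$, where
\begin{equation}\label{degree}
N=\prod_{k=2}^r k^{(2k-1)(g-1)+(k-1)n}.
\end{equation}
Second, we show that on a punctured sphere no irreducible monodromy has to be excluded. This is our main result (Theorem \ref{all}): \emph{in every rank and for any number of punctures, every irreducible representation is the monodromy of a Fuchsian system which corresponds to a flat line bundle on one of finitely many fixed curves, and the correspondence is a local isomorphism at that line bundle.} Nothing is assumed about the local monodromies. The proof uses Higgs fields with non-nilpotent residues and shifts of the exponents by integers.

Section \ref{sec:conn} collects what we need about parabolic bundles and Higgs fields. In section \ref{sec:abel} we construct the correspondence (Theorem \ref{N-to-one}). We express it, together with its exceptional divisor, by theta functions (Proposition \ref{theta}), and we derive Darboux coordinates (Theorem \ref{Darboux}).

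Section \ref{sec:all} contains the proof of the main result, which has two steps. Bolibruch and Kostov \cite{AB,Ko} showed that every irreducible representation is the monodromy of a Fuchsian system. We refine this so as to control the relative position of the flags at three punctures (Proposition \ref{normal}). We then prove that the Hitchin map of every parabolic bundle in this position is dominant, however special its other flags are (Proposition \ref{dominant}). The corresponding dominance question for stable bundles of rank $2$ on closed surfaces is posed in \cite{No}. We do not know whether Theorem \ref{all} has an analogue on punctured surfaces of positive genus. On closed surfaces the analogue is false, see Remark \ref{limits}.

\section{Logarithmic connections}\label{sec:conn}

Let $X$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Let $D=z_1+\dots+z_n$ be a reduced divisor with $2g-2+n>0$, and let $r\geq2$. We put
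\[\tg=r^2(g-1)+1+n\binom r2 .\]

\subsection{Parabolic structures}
By a \emph{parabolic bundle} we mean a holomorphic bundle $E$ of rank $r$ with a full flag in the fiber over each puncture. No weights are needed. In terms of the stalk $E_i^0$ at $z_i$ and a centered coordinate $t$, the flag is a chain of lattices
\[E_i^0\supset E_i^1\supset\dots\supset E_i^r=tE_i^0\]
with one-dimensional quotients. Let $\cP$ be the sheaf of endomorphisms which preserve the flags. Let $\cP^+\subset\cP$ consist of those which act by zero on the quotients. The trace pairing and Riemann--Roch give
\[\cS:=\cP^+\otimes K(D)\cong\cP^*\otimes K,\qquad \chi(\cS)=\tg-1.\]
We call $E$ \emph{simple} if $H^0(\cP)=\C$. The stack of parabolic bundles of a given degree is smooth and irreducible. The simple ones have a smooth moduli space $\cM$ of dimension $\tg$. All our moduli spaces are algebraic spaces, not necessarily separated.

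A \emph{connection with exponents} $\rho=(\rho_{ij})\in\C^{nr}$ is a logarithmic connection $\nabla$ on a parabolic bundle whose residue at $z_i$ preserves the flag and acts on $E_i^{j-1}/E_i^j$ by $\rho_{ij}$. We always assume $\deg E=-\sum\rho_{ij}$, as the residue theorem requires. If $X=\CP^1$ and the vector bundle is trivial, $\nabla$ is a \emph{Fuchsian system}.

The local connections with exponents $\rho$ form a torsor under $\cS$. The obstruction to a global one lies in $H^1(\cS)=H^0(\cP)^*$. It vanishes on the identity by the degree condition. Hence the connections on a simple bundle form an affine space of dimension $\tg$.

Let $\cA_\rho$ be the moduli space of those connections with exponents $\rho$ which have only scalar endomorphisms. It contains all irreducible connections and all connections on simple bundles. Deformations are governed by the self-dual complex $\nabla\colon\cP\to\cS$. Here $\mathbb H^2=\C$ is detected by the trace, so $\cA_\rho$ is smooth of dimension $2\tg$, compare \cite{In}. A tangent vector is represented by an $\End E$-valued form $A$ such that $A^{1,0}$ is a smooth section of $\cS$ and $A^{0,1}$ vanishes near $D$. With the sign convention of \cite{HH}, the natural symplectic form is
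\begin{equation}\label{Omega}
\Omega(A,A')=-\int_X\tr(A\wedge A').
\end{equation}

\subsection{Higgs fields and spectral curves}\label{spectral}
We use two spaces of Higgs fields,
\[\cH(E)=H^0(\cP\otimes K(D))\ \supset\ \cH_0(E)=H^0(\cS).\]
The Hitchin map $h(\Phi)=\det(y-\Phi)$ sends them to
\[\cB=\bigoplus_{k=1}^rH^0(K^k(kD))\ \supset\ \cB_0=\bigoplus_{k=1}^rH^0(K^k((k-1)D)),\]
respectively. The first summand of $\cB_0$ has dimension $g$. For $k\geq2$ the $k$-th summand has dimension $(2k-1)(g-1)+(k-1)n$. Thus $\dim\cB_0=\tg$.

Each $b\in\cB$ defines a spectral curve $\pi\colon\Sigma\to X$ in the total space of $K(D)$, with $\pi_*\cO_\Sigma=\bigoplus_{k=0}^{r-1}K(D)^{-k}$. If $\Sigma$ is smooth, it is therefore connected of genus $\tg$. In this case $L\mapsto(\pi_*L,y)$ is an equivalence, also in families, between line bundles on $\Sigma$ and pairs $(E,\Phi\colon E\to E\otimes K(D))$ with characteristic polynomial $b$, see \cite{BNR}.

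A \emph{marked spectral curve} is a smooth spectral curve together with orderings
\[\pi^*z_i=p_{i1}+\dots+p_{ir},\]
in which ramification points are repeated. We write $\nu_{ij}$ for the residue of the point $p_{ij}\in K(D)_{z_i}$. The residue theorem gives $\sum\nu_{ij}=0$. The marking turns $\pi_*L$ into a parabolic bundle $f(L)$, whose lattices $E_i^j$ are the stalks of
\[\pi_*L(-p_{i1}-\dots-p_{ij}).\]
The fiber of $\pi_*L$ at $z_i$ is a cyclic module under $\res\Phi$. So this is the only invariant flag on whose quotients $\res\Phi$ acts by $\nu_{i1},\dots,\nu_{ir}$, compare \cite{LM}. For simple $E$ we obtain
\begin{equation}\label{fiber}
f^{-1}(E)=\{\Phi\in\cH_\nu(E)\mid h(\Phi)=b\},
\end{equation}
where $\cH_\nu(E)\subset\cH(E)$ consists of the Higgs fields with these ordered eigenvalues. As in the case of connections, $\cH_\nu(E)$ is a non-empty affine space over $\cH_0(E)$.

\subsection{Very stable bundles}
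A parabolic bundle $E$ is \emph{very stable} if $\cH_0(E)$ has no non-zero nilpotent element. The proof of the next lemma is the standard isotropy argument of \cite{La,Fal}.

\begin{Lem}\label{nilcone}
Let $(E_s)_{s\in T}$ be a family of parabolic bundles over a smooth irreducible variety, with surjective Kodaira--Spencer maps. Let $Z=\{(s,\Psi)\mid\Psi\in\cH_0(E_s)\}$. Then all fibers of $h\colon Z\to\cB_0$ have dimension at most $\dim T$. In particular, the general parabolic bundle is very stable. Very stable bundles are simple.
\end{Lem}
\begin{proof}
The dual of the Kodaira--Spencer map embeds $Z$ into the cotangent bundle of $T$. Consider a reduced component of $h^{-1}(0)$. On a dense open subset of it, the kernels of the powers of $\Psi$ form families of subbundles in constant position relative to the flags. The Kodaira--Spencer class of a tangent vector to this subset is represented by a cocycle $a$ in $\cP$ which preserves these kernels. Then $\tr(a\Psi)=0$, so the Liouville form vanishes on the component. This gives $\dim h^{-1}(0)\leq\dim T$. The bound for the other fibers follows by scaling $\Psi$ to zero and using semicontinuity.

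If $E$ is very stable, then $\dim\cH_0(E)\leq\dim\cB_0=\tg$. Since $\dim\cH_0(E)=\tg-1+h^0(\cP)$, the bundle is simple.
\end{proof}

\section{Abelianization of logarithmic connections}\label{sec:abel}

Fix a marked spectral curve $\Sigma$ and exponents $\rho$ with integral sum. Let $J$ be the component of $\Pic(\Sigma)$ on which $\deg\pi_*L=-\sum\rho_{ij}$. For $L\in J$ let $E=f(L)$, and let $\Phi$ be its Higgs field.

Away from the branch points, $E$ is locally the direct sum of the restrictions of $L$ to the sheets. The diagonal entries of a connection $\nabla$ on $E$ form a meromorphic connection $\nabla^L$ on $L$. Likewise, the diagonal entries of an $\End E$-valued $1$-form $\Psi$ form a $1$-form $\diag\Psi$ on $\Sigma$. For local sections $a$ of $\pi_*\cO_\Sigma\subset\cP$ we have
\begin{equation}\label{trace}
\tr(a\Psi)=\Tr_\pi(a\diag\Psi),
\end{equation}
where $\Tr_\pi$ is the sum over the sheets.

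\subsection{Residues of the diagonal part}
Let $e_p$ denote the ramification index of $\pi$ at $p$.

\begin{Lem}\label{diagonal}
\textup{(i)} There is an exact sequence
\[0\to\cQ_L\to\cS\xrightarrow{\ \diag\ }\pi_*K_\Sigma\to0\]
with $\chi(\cQ_L)=0$. The space $H^0(\cQ_L)$ is the kernel of $dh_\Phi$ on $\cH_0(E)$.

\textup{(ii)} If $\nabla$ is a local connection with exponents $\rho$, then $\nabla^L$ has at most simple poles, and for every $p$
\begin{equation}\label{residues}
\res_p\nabla^L=\sum_{p_{ij}=p}\rho_{ij}-\frac{e_p-1}2 .
\end{equation}
\end{Lem}
\begin{proof}
(i) A meromorphic function on $\Sigma$ which preserves $\pi_*L$ is holomorphic. Hence $\pi_*\cO_\Sigma$ is a subbundle of $\cP$. Dualizing and tensoring with $K$ gives a surjection $\cS\to\pi_*K_\Sigma$, which is $\diag$ by \eqref{trace}. Both sheaves have Euler characteristic $\tg-1$. Next, $dh_\Phi(\Psi)=0$ means $\tr(\Phi^k\Psi)=0$ for $0\leq k<r$. By \eqref{trace} and the Vandermonde determinant, this is equivalent to $\diag\Psi=0$.

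(ii) We may work near a puncture $z_i$, since any other point can be regarded as a puncture with zero exponents. Choose a holomorphic connection $\nabla^0$ on $L$ near $\pi^{-1}(z_i)$. If $t=w^{e_p}$ near $p$, then $t\partial_t=e_p^{-1}w\partial_w$. So $\pi_*\nabla^0$ is logarithmic and preserves the flag. Its exponents on the quotients belonging to $p$ are $0,1/e_p,\dots,(e_p-1)/e_p$.

Now $\Psi=\nabla-\pi_*\nabla^0$ is a section of $\cP\otimes K(D)$. Let $\psi_1,\dots,\psi_r$ be the ordered eigenvalues of its residue. By \eqref{trace},
\[\sum_p\res_p(a\diag\Psi)=\sum_ja(p_{ij})\psi_j\]
for all holomorphic $a$. Hence $\diag\Psi$ has at most a simple pole at $p$, with residue $\sum_{p_{ij}=p}\psi_j$. This is \eqref{residues}.
\end{proof}

\subsection{Connections on $X$ in terms of flat line bundles on $\Sigma$}
Let $\cA^1_\rho(\Sigma)$ be the moduli space of line bundles with a logarithmic connection satisfying \eqref{residues}. By Riemann--Hurwitz these residues add up to $-\deg L$ for $L\in J$. So $\cA^1_\rho(\Sigma)$ is an affine bundle over $J$. Tensoring with the dual of one of its points identifies it with the moduli space of ordinary flat line bundles on $\Sigma$. We put
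\[U=\{L\in J\mid H^0(\cQ_L)=0\}.\]

\begin{The}\label{N-to-one}
The following holds for every marked spectral curve and all exponents with integral sum.
\begin{enumerate}
\item $U$ is the non-empty complement of a divisor. For $L\in U$, every connection on $L$ satisfying \eqref{residues} is the diagonal part of exactly one connection on $f(L)$ with exponents $\rho$. For $L\notin U$, none has this property.
\item The resulting map $\nab\colon\cA^1_\rho(\Sigma)|_U\to\cA_\rho$ is \'etale. There is a dense open set $\cM^\circ\subset\cM$ such that every connection with underlying bundle in $\cM^\circ$ has exactly $N$ preimages, with $N$ as in \eqref{degree}.
\item If $(r-1)(2g-2+n)\geq2$, these connections are dense in $\cA_\rho$.
\end{enumerate}
\end{The}
The inequality in (3) omits only rank $2$ on the $3$-punctured sphere and on the $1$-punctured torus.

\begin{proof}
We first study $f$. Its differential $H^1(\cO_\Sigma)\to H^1(\cP)$ is dual to $\diag\colon H^0(\cS)\to H^0(K_\Sigma)$. By Lemma \ref{diagonal}, $L$ lies in $U$ if and only if $f(L)$ is simple and $f$ is \'etale at $L$.

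Let $E$ be very stable and $\Phi_0\in\cH_\nu(E)$. By \eqref{fiber}, $f^{-1}(E)$ is the zero set of
\[\cH_0(E)\to\cB_0,\qquad\Psi\mapsto h(\Phi_0+\Psi)-b.\]
These are $\tg$ equations in $\tg$ unknowns. Those belonging to the $k$-th summand of $\cB_0$ have degree $k$. Their leading forms are the components of $h(\Psi)$, which have no common non-trivial zero. By B\'ezout's theorem there are $N$ solutions, counted with multiplicity.

By Lemma \ref{nilcone}, $f$ is thus dominant onto $\cM$. As $\dim J=\dim\cM$, it is \'etale over a dense open set $\cM^\circ$ of very stable bundles. The preimages of a point of $\cM^\circ$ lie in $U$, and they have multiplicity one by Lemma \ref{diagonal}. So there are exactly $N$ of them. In particular $U\neq\emptyset$. Since $\chi(\cQ_L)=0$, the complement of $U$ is locally the zero set of a determinant.

Now fix a connection on $L$ satisfying \eqref{residues}. By Lemma \ref{diagonal}, connections with exponents $\rho$ and this diagonal part exist locally, and they form a torsor under $\cQ_L$. For $L\in U$ both cohomology groups of $\cQ_L$ vanish. Hence there is a unique global connection, and by base change it depends algebraically on the data. For $L\notin U$ there are either none or infinitely many. This proves (1). It also identifies $\nab$ with the base change of $f\colon U\to\cM$ to the affine bundle of connections over $\cM$, which proves (2).

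For (3) it suffices to show that connections on simple bundles are dense. We use a dimension count of the kind found in \cite{BD}. The line bundle $K^r((r-1)D)$ has degree at least $2g$. So it has a section $b_r$ with simple zeros, none of them on $D$, and the curve $y^r=b_r$ is smooth. Hence the general $b\in\cB_0$ has a smooth spectral curve.

Take $T$ and $Z$ as in Lemma \ref{nilcone}, and let $m=\dim T$. For general $b\in\cB_0$, the fiber of $Z$ over $b$ is smooth of relative dimension $m-\tg$ over the Picard variety of the spectral curve. Its points with non-simple $E_s$ lie over the divisor from (1), so they form a set of dimension less than $m$. All other fibers have dimension at most $m$. Thus the non-simple locus in $Z$ has dimension less than $m+\tg$.

The connections on $E_s$ form an affine space over $\cH_0(E_s)$ or the empty set. So the same bound holds for the pairs $(s,\nabla)$ with non-simple $E_s$. But the pairs with $\nabla\in\cA_\rho$ form a smooth variety of pure dimension $m+\tg$. This proves (3).
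\end{proof}

\subsection{The second fundamental forms}\label{2ff}
In this subsection we assume that $\pi$ is unramified or totally ramified over each puncture, and that every other fiber has at least $r-1$ points. Let $Y$ be the normalization of the closure of
\[\{(p,q)\in\Sigma\times\Sigma\mid p\neq q,\ \pi(p)=\pi(q)\},\]
with projections $p,q\colon Y\to\Sigma$. The off-diagonal entries of $\nabla$ form a meromorphic $1$-form $\beta$ on $Y$ with values in $\Hom(q^*L,p^*L)$, so that
\[(\nabla s)(p)=(\nabla^Ls)(p)+\sum_{q\neq p}\beta(p,q)s(q).\]
Let $R$ be the part of the ramification divisor outside $\pi^{-1}(D)$, and put
\[\Lambda_L=\Hom(q^*L,p^*L)\otimes K_Y\Big(\sum_i\sum_{j>k}(p_{ij},p_{ik})-p^*R\Big).\]
Here $i$ runs over the punctures over which $\pi$ is unramified.

At a ramification point of index $e$, choose a coordinate $w$ with $t=w^e$. Trivialize $L$ there and write $\nabla^L=d+\theta$. For each $\zeta\neq1$ with $\zeta^e=1$, the curve $Y$ has a branch $(w,\zeta w)$. Near its center $o$ we define
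\[\beta_o=\begin{cases}\displaystyle\sum_{j=1}^r\zeta^{1-j}\Big(\rho_{ij}-\frac{j-1}r\Big)\frac{dw}w&\text{over a puncture }z_i,\\[2mm]-\theta&\text{at a point of }R.\end{cases}\]

Let $\vartheta$ be the theta function of $Y$ belonging to a spin bundle $K_Y^{1/2}$, and let $\mathsf E$ be the prime form. For a line bundle $\Lambda=\lambda\otimes K_Y^{1/2}$ with $\deg\lambda=0$, one has $H^0(\Lambda)=0$ if and only if $\vartheta(\lambda)\neq0$. In that case the Szeg\H{o} kernel
\[\frac{\vartheta(\lambda+x'-x)}{\vartheta(\lambda)\mathsf E(x,x')}\]
is the unique section of $\Lambda\boxtimes(\Lambda^{-1}\otimes K_Y)$ whose only singularity is $dx'/(x-x')$ along the diagonal \cite{Fay}. If $Y$ is disconnected, all formulas are to be read on each component.

\begin{Pro}\label{theta}
Let $\lambda=\Lambda_L\otimes K_Y^{-1/2}$. Then $L\in U$ if and only if $\vartheta(\lambda)\neq0$. In this case the off-diagonal part of $\nab(L,\nabla^L)$ is
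\[\beta(x)=\sum_o\res_{x'=o}\frac{\vartheta(\lambda+x'-x)}{\vartheta(\lambda)\,\mathsf E(x,x')}\,\beta_o(x').\]
\end{Pro}
\begin{proof}
Fix $\nabla^L$ satisfying \eqref{residues}. We claim that $\beta$ defines a connection with exponents $\rho$ exactly when, as a section of $\Lambda_L$, it has the principal parts of the $\beta_o$ and no other poles. Over unbranched points of $X$, including punctures, this is the definition.

Over a totally ramified puncture we have $\nabla s=ds+\sum_\zeta\beta_\zeta(w)s(\zeta w)$, with $\beta_1=\theta$. We apply this to $s=w^{j-1}$ for $1\leq j\leq r$. The condition becomes that $\sum_\zeta\zeta^{j-1}\beta_\zeta$ has at most a simple pole, with residue $r\rho_{ij}-(j-1)$. Fourier inversion gives the claim.

At a point of $R$ the form $\theta$ has residue $-\frac12$. The operator
\[s\mapsto ds+\theta(w)\,(s(w)-s(-w))\]
sends $1$ and $w$ to holomorphic multiples of $dt=2w\,dw$. Together with $\nabla^L$ on the other sheets, it is therefore a holomorphic connection on $E$. We may add any off-diagonal form which is holomorphic on $E$. For entries with values on the ramified sheet, this means that they vanish at $w=0$. For all other entries it means that they are holomorphic on $Y$. This proves the claim.

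It follows that $\cQ_L$ is the direct image of $\Lambda_L$. Since $U\neq\emptyset$, the bundle $\lambda$ has degree zero on every component of $Y$, and the first assertion follows. The displayed sum has the required principal parts, and $H^0(\Lambda_L)=0$. So it equals $\beta$.
\end{proof}

\begin{Rem}
Let $(g,n,r)=(0,4,2)$, and let $\Sigma$ be the torus branched over $D$, with involution $\iota$. Then $N=2$, $Y=\Sigma$ and $\Lambda_L\cong L\otimes\iota^*L^{-1}$. So exactly four line bundles are exceptional. For exponents $(-\rho_i,\rho_i)$ the residues of $\beta$ are $\frac12-2\rho_i$. Up to conventions, this recovers Theorem 1 and Proposition 2 of \cite{HH}.
\end{Rem}

\subsection{Darboux coordinates}
We return to an arbitrary marked spectral curve. Let $\omega_1,\dots,\omega_{\tg}$ be a basis of $H^0(K_\Sigma)$, and fix $\nabla^0\in\cA^1_\rho(\Sigma)$. The flat connections
\[\nabla^0+\sum_k\alpha_k\omega_k-\sum_k\xi_k\bar\omega_k\]
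parametrize the universal covering of $\cA^1_\rho(\Sigma)$.

\begin{The}\label{Darboux}
In these coordinates
\[\nab^*\Omega=\sum_{k,l}\Big(\int_\Sigma\omega_k\wedge\bar\omega_l\Big)\,d\alpha_k\wedge d\xi_l.\]
\end{The}
\begin{proof}
Choose a small disc in $\Sigma$ whose image avoids the punctures and the branch points. By Serre duality and the identity theorem, the $(0,1)$-forms supported in this disc span $H^1(\cO_\Sigma)$. So all line bundles near $L$ arise by changing $\bar\partial$ inside the disc. Their direct images live on one smooth bundle, whose holomorphic structure and flags are constant near $D$.

In this gauge, a variation $A$ of $\nab(L,\nabla^L)$ has diagonal $(0,1)$-part. Its diagonal $\eta=\diag A$ is the variation of $\nabla^L$, which is a smooth closed form on $\Sigma$. Every term of $\tr(A\wedge A')$ contains a $(0,1)$-factor, so only diagonal entries contribute. By \eqref{Omega},
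\[\Omega(A,A')=-\int_\Sigma\eta\wedge\eta'.\]
The right hand side depends only on the cohomology classes of $\eta$ and $\eta'$. For $\partial/\partial\alpha_k$ and $\partial/\partial\xi_l$ these are the classes of $\omega_k$ and $-\bar\omega_l$.
\end{proof}

\section{On the exceptional connections on a punctured sphere}\label{sec:all}

From now on $X=\CP^1$ and $n\geq3$, with $z_1=0$, $z_2=\infty$ and $z_3=1$. We call a parabolic bundle \emph{normalized} if it has a global frame $s_1,\dots,s_r$ such that
\begin{itemize}
\item the flag at $0$ consists of the subspaces $\langle s_{j+1},\dots,s_r\rangle$;
\item the flag at $\infty$ consists of the subspaces $\langle s_1,\dots,s_j\rangle$;
\item the line of the flag at $1$ is spanned by $s_1+\dots+s_r$.
\end{itemize}
The rest of the flag at $1$ and the flags at $z_4,\dots,z_n$ are arbitrary. Normalized bundles are thus parametrized by a product of flag varieties of dimension
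\[(n-2)\binom r2-(r-1)=\tg.\]

\subsection{Normalized Fuchsian systems}
Two ingredients of the next proof go back to Bolibruch \cite{AB}: widely spaced exponents, and the bound on the splitting type of an irreducible connection. See \cite{CC} for a treatment in terms of lattices. The additional argument is Step 3.

\begin{Pro}\label{normal}
Every irreducible representation $\pi_1(\CP^1\setminus D)\to\GL(r,\C)$ is the monodromy of a connection on a normalized parabolic bundle. Its exponents can be taken from a finite set which depends only on the eigenvalues of the local monodromies.
\end{Pro}
\begin{proof}
\emph{Step 1: flips.} We work inside the regular singular meromorphic extension of the flat bundle. Extend a chain of lattices at a puncture to all $j\in\Z$ by $E^{j+r}=tE^j$. Call the chain invariant if $t\nabla_{\partial_t}$ preserves every $E^j$. Its exponents $\rho_j$, the eigenvalues on $E^{j-1}/E^j$, then satisfy $\rho_{j+r}=\rho_j+1$. Any choice of invariant chains at the punctures gives a connection on a parabolic bundle with the prescribed monodromy.

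If $\rho_j\neq\rho_{j+1}$, the plane $E^{j-1}/E^{j+1}$ has exactly two invariant lines, and one of them is $E^j/E^{j+1}$. Passing to the other one, for all indices congruent to $j$ modulo $r$, gives a new invariant chain. We call this a \emph{flip} of $E^j$. It exchanges $\rho_j$ and $\rho_{j+1}$.

Near a puncture write $\nabla=d+C\,dt/t$ in a frame $e_1,\dots,e_r$, where $C$ is constant and upper triangular with $0\leq\operatorname{Re}C_{aa}<1$. Let $\kappa$ be a positive integer. In the frame $(t^{a\kappa}e_a)$ the connection is logarithmic with diagonal residue. This gives an invariant chain with exponents
\[\rho_{a+mr}=C_{aa}+a\kappa+m,\qquad 1\leq a\leq r,\ m\in\Z.\]
We start with these chains. Two exponents which are adjacent after at most $\ell$ flips had initial positions which are incongruent modulo $r$ and at most $2\ell+1$ apart. If $\kappa\geq2\ell+2$, they are distinct, so any $\ell$ successive flips are possible. The number of flips below is bounded in terms of $r$ and $n$ alone. We fix $\kappa$ accordingly.

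\emph{Step 2: opposite flags.} Only the chains at $0$ and $\infty$ will be changed. Denote the first by $(E^j)$, and put $G_j=E_2^{r-j}$ for the second. Then $E^{j+r}=zE^j$ and $G_{j+r}=zG_j$.

A bundle on $\CP^1$ with flags at two points is a direct sum of line bundles compatible with both flags. This is the Birkhoff decomposition, see \cite[Chapter 8]{PS}. Hence there is a frame $s_1,\dots,s_r$ over $\C^*$, meromorphic at $0$ and $\infty$, with the following property. If we put $s_{k+r}=zs_k$, then
\begin{equation}\label{adapted}
E^j=\langle s_k\mid k>j\rangle,\qquad G_j=\langle s_k\mid\sigma(k)\leq j\rangle
\end{equation}
for a bijection $\sigma$ of $\Z$ with $\sigma(k+r)=\sigma(k)+r$.

For $1\leq k\leq r$, the summand spanned by $s_k$ has degree $-\lfloor(\sigma(k)-1)/r\rfloor$. When these degrees are ordered, consecutive ones differ by at most $n-2=\deg K(D)$. Otherwise the sum of the summands above the gap would have zero second fundamental form, contradicting irreducibility. So the number of inversions
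\[\#\{(k,l)\mid 1\leq k\leq r,\ k<l,\ \sigma(k)>\sigma(l)\}\]
is bounded in terms of $r$ and $n$.

If $\sigma(j)>\sigma(j+1)$, flip $E^j$. The new line is spanned by $s_j+cs_{j+1}$ for some $c\in\C$. Replace $(s_j,s_{j+1})$ by $(s_{j+1},s_j+cs_{j+1})$. Here and below such replacements are made periodically in $j$. Then \eqref{adapted} holds with $\sigma(j)$ and $\sigma(j+1)$ exchanged, and there is one inversion less. Eventually $\sigma$ is a translation. After shifting the indices of the chain at $\infty$, it is the identity. The bundle is now trivial, and the flags at $0$ and $\infty$ are as required.

\emph{Step 3: the line at $1$.} Let $v=\sum_{k=1}^rv_ks_k(1)$ span this line, and put $v_{k+r}=v_k$. Call $s_k$ \emph{black} if $v_k\neq0$ and \emph{white} otherwise. If all sections are black, we rescale them and are done.

Otherwise choose $j$ with $s_j$ black and $s_{j+1}$ white. The flips of $E^j$ and $G_j$ would produce lines spanned by
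\[s_j+cs_{j+1}\qquad\text{and}\qquad s_{j+1}+c's_j,\]
respectively. We distinguish two cases.
\begin{itemize}
\item If $c'\neq0$, flip only $G_j$, and replace $(s_j,s_{j+1})$ by $(s_{j+1}+c's_j,\,s_{j+1})$. Both new sections are black.
\item If $c'=0$, flip $E^j$ and $G_j$, and replace $(s_j,s_{j+1})$ by $(s_{j+1},\,s_j+cs_{j+1})$. If $c\neq0$, both new sections are black. If $c=0$, we have only exchanged $s_j$ and $s_{j+1}$.
\end{itemize}
In each case \eqref{adapted} still holds with $\sigma=\mathrm{id}$, and the other sections keep their colors.

We claim that $r^2n$ mere exchanges cannot occur in a row. Suppose that they do. Write the trivial bundle at the start of this run as $E_\bullet\oplus E_\circ$, spanned by the black and the white sections. During the run, the indices of black sections can only increase and those of white sections can only decrease.

The black sections keep their order. By periodicity, any two of their displacements therefore differ by less than $r$. The displacements in one period add up to $r^2n$. So each of them exceeds $r(n-1)$. Consequently the final lattice $E^0$ contains $z^{1-n}E_\bullet$, and its white component is contained in $E_\circ$.

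This lattice is invariant under $z\nabla_{\partial_z}$. Hence the second fundamental form
\[E_\bullet\to E_\circ\otimes K(D)\]
vanishes to order at least $n-1$ at $0$. Its entries are sections of a line bundle of degree $n-2$, so it is zero. This contradicts irreducibility and proves the claim.

Thus all sections are black after at most $r^3n$ steps. Finally, only boundedly many flips were used, and the shift at $\infty$ is determined by $\sum\rho_{ij}=0$. So only finitely many exponents arise from given eigenvalues.
\end{proof}

\subsection{The Hitchin map of a normalized bundle}
We call a morphism on a smooth irreducible variety \emph{generically immersive} if its differential is injective at some point. In a holomorphic family of morphisms, this property passes from the parameter $\epsilon=0$ to all small $\epsilon$.

The polynomials in the next lemma are those of the argument shift method \cite{MF}. The choice of $w$ in its proof is pole placement from linear control theory. The degeneration in Proposition \ref{dominant} is of the kind which relates these polynomials to the Gaudin model, compare \cite{Ry}. We need their independence on a given Borel subalgebra.

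\begin{Lem}\label{shift}
Let $H$ be an endomorphism of an $m$-dimensional vector space $V$. Let $\mathfrak b\subset\End V$ be the stabilizer of a full flag whose line is spanned by a cyclic vector $v$ of $H$. Then
\[\mathfrak b\to\C[y,t],\qquad A\mapsto\det(y-H-tA)\]
is generically immersive.
\end{Lem}
\begin{proof}
We use induction on $m$. The case $m=1$ is clear. Let $V'=V/\C v$. Let $\mathfrak b'$ be the stabilizer of the induced flag in $V'$, and let $u$ span its line. For $w\in V^*$ with $w(v)\neq0$, write $V=\C v\oplus\ker w$ and identify $\ker w$ with $V'$. Let $H_w\in\End V'$ be the corresponding diagonal block of $H$.

We first find $w$ such that $u$ is cyclic for $H_w$. Put $\gamma(y)=\adj(y-H)v$. This polynomial has degree $m-1$ and leading coefficient $v$. Its coefficients form a basis of $V$, because $v$ is cyclic. For distinct $y_1,\dots,y_{m-1}$, the vectors $v,\gamma(y_1),\dots,\gamma(y_{m-1})$ are therefore a basis. Choose $w$ with kernel spanned by the $\gamma(y_j)$. Since $(y-H)\gamma(y)\in\C v$, the $\gamma(y_j)$ are eigenvectors of $H_w$ with the distinct eigenvalues $y_j$.

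The values of $\gamma$ span $V'$. So for general $y_j$, the vector $u$ and any $m-2$ of these eigenvectors are independent. Then all coordinates of $u$ in the eigenbasis are non-zero, and $u$ is cyclic.

Now let $w$ vary. For $A'\in\mathfrak b'$ consider $A=w(v)\oplus\epsilon A'\in\mathfrak b$. By linearity of the determinant in the first entry,
\[\det(y-H-tA)=\det\big(y-H-t\epsilon(0\oplus A')\big)-t\,w(v)\det(y-H_w-t\epsilon A').\]
For each $j\geq0$, divide the coefficient of $t^{j+1}$ by $\epsilon^j$. The resulting maps extend to $\epsilon=0$, where they give
\[(w,A')\mapsto-w(v)\det(y-H_w-tA').\]
The constant term in $t$ is $-w(\gamma(y))$. It is linear and injective in $w$, and it does not depend on $A'$. For the $w$ found above, the other terms are generically immersive in $A'$ by induction. So the limit map is generically immersive. The same then holds for $(w,A')\mapsto\det(y-H-tA)$ with small $\epsilon\neq0$. Since $m+\dim\mathfrak b'=\dim\mathfrak b$, the lemma follows.
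\end{proof}

\begin{Pro}\label{dominant}
For every normalized parabolic bundle $E$, the map $h\colon\cH(E)\to\cB$ is generically immersive and dominant.
\end{Pro}
\begin{proof}
Let $\mathfrak b_i$ be the stabilizer of the flag at $z_i$. Write $A^-$ for the strictly lower triangular part of a matrix $A$. For diagonal $H$ and $A_i\in\mathfrak b_i$ put
\[M_k(z)=H+\sum_{i=3}^k\Big(\frac z{z-z_i}A_i-A_i^-\Big).\]
Then $M_k(0)$ is lower triangular and $M_k(\infty)$ is upper triangular. The elements of $\cH(E)$ are exactly the forms $M_n(z)\,dz/z$. In particular,
\[\dim\cH(E)=r+(n-2)\binom{r+1}2=\dim\cB.\]
It therefore suffices to show, by induction on $k$, that
\[h_k(H,A_3,\dots,A_k)=\det(y-M_k(z))\]
is generically immersive. For $k=2$ this is clear.

Let $k\geq3$, and let $u$ span the line of the flag at $z_k$. We claim that $u$ is cyclic for $M_{k-1}(z_k)$ for general parameters. It is enough to find one example. For $k=3$, any $H$ with distinct entries will do, since $u=(1,\dots,1)$.

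For $k\geq4$, let all entries of $A_3$ be equal to a small number $\delta$, and let $A_4=\dots=A_{k-1}=0$. Note that $A_3\in\mathfrak b_3$. Then $M_{k-1}(z_k)=H+\delta C$, and the off-diagonal entries of $C$ are $z_k/(z_k-1)$ and $1/(z_k-1)$. They are all non-zero. If the entries $H_a$ of $H$ are distinct, the left eigenvectors $\ell_a$ of $H+\delta C$ can be scaled so that
\[\ell_a(u)=u_a+\delta\sum_{b\neq a}\frac{C_{ab}u_b}{H_a-H_b}+O(\delta^2).\]
If $u_a=0$, then some other $u_b$ is non-zero, so the sum is a non-zero rational function of $H$. For general $H$ and small $\delta\neq0$, all $\ell_a(u)$ are therefore non-zero. This proves the claim.

Now replace $A_k$ by $\epsilon A_k$, so that
\[M_k(z)=M_{k-1}(z)+\epsilon(A_k-A_k^-)+\frac{\epsilon z_k}{z-z_k}A_k.\]
Split $h_k$, as a rational function of $z$, into its principal part at $z_k$ and the remainder. At $\epsilon=0$ the remainder is $h_{k-1}$. The coefficient of $(z-z_k)^{-j}$ is divisible by $(\epsilon z_k)^j$. At $\epsilon=0$ the quotient is the coefficient of $t^j$ in
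\[\det\big(y-M_{k-1}(z_k)-tA_k\big).\]
After this rescaling of the target, the limit map has a block triangular differential. At a general point, the first diagonal block is injective by induction. The second is injective by the claim and Lemma \ref{shift}. Hence $h_k$ is generically immersive.
\end{proof}

\subsection{All irreducible representations in terms of flat line bundles}

\begin{The}\label{all}
Let $r\geq2$, let $D\subset\CP^1$ consist of $n\geq3$ points, and let $\tg=n\binom r2-r^2+1$. There are marked spectral curves $\Sigma_0,\dots,\Sigma_{\tg}$, depending only on $r$ and $D$, with the following property. Every irreducible representation
\[\pi_1(\CP^1\setminus D)\to\GL(r,\C)\]
is the monodromy of a Fuchsian system in the image of one of the \'etale symplectic maps
\[\nab\colon\cA^1_\rho(\Sigma_k)|_U\to\cA_\rho .\]
For prescribed eigenvalues of the local monodromies, finitely many $\rho$ suffice. The curves can be chosen so that these Fuchsian systems are given by the formula of Proposition \ref{theta}.
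\end{The}
\begin{proof}
Let $\tilde\cB$ be the space of pairs $(b,\nu)$, where $b\in\cB$ and $\nu$ orders the roots of $b$ at each puncture. It is finite over $\cB$. It is also an affine bundle with fiber $\cB_0$ over the hyperplane $\sum\nu_{ij}=0$, so it is irreducible. As $K(D)$ is very ample, its general point is a marked spectral curve which is simply branched and unramified over $D$.

Let $E$ be normalized. By Proposition \ref{dominant}, the map $\cH(E)\to\tilde\cB$ is dominant. A general point of $\tilde\cB$ is thus the image of some $\Phi$ at which $dh$ is injective. By section \ref{spectral} we have $E=f(L)$ for a line bundle $L$ on this curve. By Lemma \ref{diagonal}, $L$ lies in $U$. So $E\in f(U)$ for a general marked spectral curve.

For any one curve, the normalized bundles in $f(U)$ form an open set, because $f|_U$ is \'etale. We choose the curves successively. At each stage, pick one point in every irreducible component of the closed set of normalized bundles not yet covered. A general curve covers all these points, so the dimension of the closed set drops. It starts at $\tg$. After $\tg+1$ stages, every normalized bundle is covered.

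By Theorem \ref{N-to-one}, every connection on a bundle in $f(U)$ lies in the image of $\nab$, whatever its exponents. Proposition \ref{normal} completes the proof.
\end{proof}

A conjugacy class in $\GL(r,\C)$ is \emph{regular} if it has one Jordan block for each eigenvalue. In rank $2$ this holds for all non-central classes.

\begin{Cor}\label{atlas}
Consider the moduli space of irreducible representations of $\pi_1(\CP^1\setminus D)$ with local monodromies in prescribed regular conjugacy classes. It is covered by the images of finitely many local symplectomorphisms, each defined on an open set of flat line bundles on one of the curves $\Sigma_k$. In particular, the coordinates of Theorem \ref{Darboux} exist around each of its points.
\end{Cor}
\begin{proof}
Irreducibility and regularity are open conditions on $\cA_\rho$, and a regular class is determined by its eigenvalues. By Theorem \ref{all} it suffices to show that the monodromy map is a local symplectomorphism on this open set.

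On the stalk of $\cP$ at a puncture, the operator $t\nabla_{\partial_t}$ has index zero, since it is bijective on $t^m\cP$ for large $m$. Its image lies in $\cP^+$, which has codimension $r$. Its kernel embeds into the centralizer of the local monodromy, which has dimension $r$. So both inclusions are equalities.

Hence $\cP\to\cS$ is a resolution of $j_*\End V$, where $V$ is the local system and $j$ is the inclusion of $\CP^1\setminus D$. This identifies the tangent space of $\cA_\rho$ with the tangent space $H^1(j_*\End V)$ of the space of representations. It identifies \eqref{Omega} with the cup product form.
\end{proof}

\begin{Rem}
In rank $2$ the exponents need not be changed when the parabolic bundle is simple. Indeed, Proposition \ref{dominant} then holds for every simple $E$, by the following reduction, compare \cite{LS}. Shifting a chain changes neither $\cP$ nor $h$. If $E=\cO(a)\oplus\cO(b)$ with $a>b$, some parabolic line lies outside $\cO(a)$, since $E$ is indecomposable. Shifting the chain there gives $\cO(a-1)\oplus\cO(b)$. So we may assume that $E$ is trivial. Being simple, it has three distinct lines, and it is normalized after renumbering the punctures. In particular, the four exceptional parabolic structures of \cite{HH} are abelianized by a general marked torus, with their original exponents.
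\end{Rem}

\begin{Rem}\label{limits}
Connections in the image of $\nab$ have simple underlying bundles. On a closed surface of genus $g\geq2$ there are no exponents to change. The uniformizing representation lives on an extension of $K^{-1/2}$ by $K^{1/2}$, which is not simple. So Theorem \ref{all} has no analogue for $n=0$. For $g\geq1$ and $n\geq1$ we have proved only the generic statement, Theorem \ref{N-to-one}. For non-regular conjugacy classes on the sphere, Theorem \ref{all} still applies. The coordinates are then coordinates on $\cA_\rho$, which has larger dimension than the moduli space with these classes.
\end{Rem}

\end{document}
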